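\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Critical hypergraphs and digraphs with few edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $k\geq4$. For all but at most $k^4/12$ orders, we prove that a
  $k$-critical hypergraph has at least as many edges, and a $k$-critical
  digraph at least as many pairs of adjacent vertices, as the sparsest
  $k$-critical graph of the same order. The same is true for all orders from
  $k+2$ to $2k$, and for all larger orders if Ore's conjecture holds. We also
  show that the least number of arcs in a $k$-critical digraph of order $2k$
  is $2k^2-6$, as conjectured by Kostochka and Stiebitz.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{colouring} of a hypergraph is a colouring of its vertices with no
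monochromatic edge; all edges have at least two vertices. Following
Neumann-Lara~\cite{NL82}, a colouring of a digraph is one with no monochromatic
directed cycle. A hypergraph or digraph that needs exactly $k$ colours is
\emph{$k$-critical} if all its proper substructures need fewer, and
\emph{$k$-vertex-critical} if all its proper induced substructures do. Two
opposite arcs form a \emph{digon}, and an arc in no digon is \emph{simple}. We
identify graphs with digraphs that have no simple arcs.

Fix $k\geq4$, and put $q=k-1$ and $\lambda=\binom k2-1$. For $n\geq k+2$, let
$f(n)$ be the least number of edges in a $k$-critical graph of order $n$.
Ore~\cite{Ore67} conjectured that $f(n+q)=f(n)+\lambda$. In view of the values
known for $n\leq2k$, this says that $f(n)=F(n)$, where $F$ is determined by
\[
  F(k+p)=\binom{k+p}2-p^2-1\quad(1\leq p\leq q),\qquad F(n+q)=F(n)+\lambda .
\]
Kostochka and Stiebitz~\cite{KS20} conjectured that the sparsest $k$-critical
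digraphs of order $n$ are graphs, and so have $2f(n)$ arcs.
Stehl\'ik~\cite{Ste19} extended Gallai's decomposition theorem~\cite{Gal63} to
digraphs, and Picasarri-Arrieta and Stiebitz~\cite{PS24} used this to confirm
the conjecture for $n\leq2k-1$. See~\cite{AV22,HPR23,KS20} for other partial
results.

In this note we compare hypergraphs and digraphs with graphs directly, without
knowing the value of $f(n)$. Call an integer $n\geq k+2$ \emph{good} if at least
one of the following holds:
\begin{itemize}
  \item[(A)] $f(n+q^2)=f(n)+q\lambda$;
  \item[(B)] $f(m)=F(m)$ whenever $k+2\leq m\leq n$.
\end{itemize}
By the results quoted in Theorem~\ref{thm:known}, all but at most $k^4/12$
values of $n\geq k+2$ are good, including every $n\leq2k$ and every
$n\equiv1\pmod q$. If Ore's conjecture holds for $k$, there are no exceptions.

\begin{theorem}\label{thm:hyper}
  If $n$ is good, then the least number of edges in a $k$-critical hypergraph
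  of order $n$ is $f(n)$.
\end{theorem}

\begin{theorem}\label{thm:pairs}
  If $n$ is good, then every $k$-critical digraph of order $n$ has at least
  $f(n)$ pairs of adjacent vertices, and at least $f(n)+1$ if it has a simple
  arc.
\end{theorem}

Theorem~\ref{thm:pairs} falls short of the conjecture of Kostochka and
Stiebitz, because it counts a simple arc as one edge rather than half an edge.
We settle neither their conjecture nor Ore's. When arcs are counted, we obtain
a reduction and the first order not covered by~\cite{PS24}. Call a digraph
\emph{reduced} if every vertex incident with a simple arc has at least three
simple arcs in each direction.

\begin{theorem}\label{thm:arcs}
  \leavevmode
  \begin{enumerate}
    \item If every reduced $k$-vertex-critical digraph of order $m\leq n$ has
      at least $2F(m)$ arcs, then every $k$-vertex-critical digraph of order
      $n$ has at least $2F(n)$ arcs.
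    \item The least number of arcs in a $k$-critical digraph of order $2k$ is
      $2f(2k)=2k^2-6$.
  \end{enumerate}
\end{theorem}

Critical hypergraphs can be turned into critical graphs by adding vertices, an
idea which goes back to Toft~\cite{Tof74}. Replacing each large edge by a copy
of $K_{k-1}$ in this way would give Theorem~\ref{thm:hyper} for all sufficiently
large $n$, but no bound on the number of exceptions and nothing for small $n$.
Instead, we break the hypergraph or digraph into critical graphs of no larger
order. The tool is the contraction of colour classes used by Kostochka and
Yancey~\cite{KY14}, and for digraphs in~\cite{KS20}. The pieces overlap in
cliques, and the main observation is that each overlap contributes exactly the
periodic term of $F$.

\section{The proofs}

We write $|G|$ for the order of $G$. Define
\[
  L(n)=\frac{\lambda(n-1)}q+1,\qquad
  \gamma(p)=\frac12(q-p)\Big(p-\frac2q\Big)\quad(1\leq p\leq q),
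\]
and extend $\gamma$ to the integers with period $q$. Using
$\lambda/q=(q+1)/2-1/q$, one checks that $F(n)=L(n)+\gamma(n-1)$, and that
\begin{equation}\label{eq:overlap}
  \gamma(1-x)=\frac{\lambda(x-1)}q-\binom x2\qquad(1\leq x\leq q).
\end{equation}
For $1\leq a,b\leq q-1$, the difference $\gamma(a)+\gamma(b)-\gamma(a+b)$ equals
$ab-1$ if $a+b\leq q$, and $(q-a)(q-b)$ otherwise. As $\gamma(0)=0$, it follows
that
\begin{equation}\label{eq:subadd}
  \gamma(a+b)\leq\gamma(a)+\gamma(b)\quad\text{for all integers $a$ and $b$.}
\end{equation}

We rely on the following results.

\begin{theorem}\label{thm:known}
  \leavevmode
  \begin{enumerate}
    \item \textup{(Kostochka and Yancey~\cite{KY14})} Every $k$-critical graph
      of order $n$ has at least $L(n)$ edges, and this is attained when
      $n\equiv1\pmod q$. Moreover, $f(n+q)=f(n)+\lambda$ for all but at most
      $k^3/12$ values of $n$.
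    \item \textup{(Gallai~\cite{Gal63}; Kostochka and Stiebitz~\cite{KS99})}
      $f(n)=F(n)$ for $k+2\leq n\leq2k$.
    \item \textup{(Haj\'os~\cite{Haj61})} From $k$-critical graphs with $n_1$
      and $n_2$ vertices and $m_1$ and $m_2$ edges, one can construct a
      $k$-critical graph with $n_1+n_2-1$ vertices and $m_1+m_2-1$ edges.
    \item \textup{(Picasarri-Arrieta and Stiebitz~\cite{PS24})} Every
      $k$-critical digraph of order $n\leq2k-1$ has at least $2F(n)$ arcs.
  \end{enumerate}
\end{theorem}

Every $k$-vertex-critical graph or digraph has a spanning $k$-critical one
inside it, so these lower bounds apply in the vertex-critical case too.

We work in three settings at once. The \emph{size} $\|G\|$ is the number of
edges of a hypergraph $G$, or the number of adjacent pairs of a digraph $G$, or
half the number of arcs of a digraph $G$. These agree on graphs. In each
setting, the \emph{surplus} of $G$ is
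\[
  \sigma(G)=\|G\|-L(|G|).
\]
Let $G,G_1,\ldots,G_s$ be $k$-vertex-critical. We say that $G$ \emph{dominates}
the list $G_1,\ldots,G_s$ \emph{with margin} $c\geq0$ if
\begin{align}
  \sum_{i}(|G_i|-q)&\leq|G|-q,\label{eq:order}\\
  \sigma(G)&\geq c+\sum_i\sigma(G_i)
     +\gamma\Big(|G|-1-\sum_i(|G_i|-1)\Big).\label{eq:surplus}
\end{align}
If no margin is mentioned, it is $0$. Since $|G_i|>q$ for every $i$,
\eqref{eq:order} implies $|G_i|\leq|G|$. By~\eqref{eq:subadd}, any $G_i$ may be
replaced by a list that it dominates, and the margins then add. Also
by~\eqref{eq:subadd},
\begin{equation}\label{eq:F}
  \text{if $\|G_i\|\geq F(|G_i|)$ for every $i$, then $\|G\|\geq F(|G|)+c$.}
\end{equation}

\begin{lemma}\label{lem:split}
  Let $G$ be $k$-vertex-critical, let $R\subsetneq V(G)$ and let
  $c\in\{0,1\}$. Suppose that some $k$-vertex-critical $G_0$ of order $|R|$
  satisfies $\|G_0\|\leq\|G[R]\|+1-c$. Then $G$ dominates, with margin $c$, a
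  list whose members all have order less than $|G|$.
\end{lemma}

\begin{proof}
  Put $V=V(G)$, and note that $|R|>q$. Fix a $q$-colouring of $G[R]$. Let
  $Y=\{y_1,\ldots,y_q\}$ be a set of new vertices. Let $\pi$ send the vertices
  of $R$ of colour $i$ to $y_i$, and fix the vertices of $V\setminus R$. Define
  $G^*$ on $(V\setminus R)\cup Y$ by taking a complete graph on $Y$, together
  with the images under $\pi$ of all edges or arcs not contained in $R$.

  We claim that $G^*$ is not $q$-colourable. A $q$-colouring would give
  distinct colours to the vertices of $Y$, so its composition with $\pi$ would
  colour $G[R]$ properly. A monochromatic edge of $G$ not contained in $R$
  would map to a monochromatic edge of $G^*$. A monochromatic directed cycle
  not contained in $R$ would map, after omitting its arcs inside $R$, to a
  monochromatic closed directed walk of positive length. Hence $G$ would be
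  $q$-colourable, a contradiction.

  Let $W$ be a minimal induced substructure of $G^*$ that is not
  $q$-colourable; it is $k$-vertex-critical. Both $G^*[Y]$ and $G-R$ are
  $q$-colourable, so $W$ meets both $Y$ and $V\setminus R$. Put
  $x=|V(W)\cap Y|$ and $R'=R\cup(V(W)\setminus Y)$. Then $1\leq x\leq q$ and
  $|R'|=|R|+|W|-x$; in particular, $|W|<|G|$. Every edge, arc or adjacent pair
  of $W$ not contained in $Y$ is the image of one in $G[R']$ not contained in
  $R$. Therefore
  \[
    \|G[R']\|\geq\|G[R]\|+\|W\|-\binom x2 .
  \]
  Since $L(|R'|)=L(|R|)+L(|W|)-1-\lambda(x-1)/q$, it follows
  from~\eqref{eq:overlap} that
  \[
    \sigma(G[R'])\geq\sigma(G[R])+\sigma(W)+\gamma(1-x)+1 .
  \]

  Repeat the argument with $R'$ in place of $R$, until $V$ is reached. This
  gives $W_1,\ldots,W_t$ and $x_1,\ldots,x_t$, where $t\geq1$, such that
  $|G|=|G_0|+\sum_j(|W_j|-x_j)$ and
  \[
    \sigma(G)\geq\big(\sigma(G_0)-1+c\big)+\sum_j\sigma(W_j)
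      +\sum_j\gamma(1-x_j)+t .
  \]
  As $x_j\leq q$, the list $G_0,W_1,\ldots,W_t$ satisfies~\eqref{eq:order}. As
  \[
    |G|-1-(|G_0|-1)-\sum_j(|W_j|-1)=\sum_j(1-x_j),
  \]
  it satisfies~\eqref{eq:surplus} by~\eqref{eq:subadd}.
\end{proof}

\begin{lemma}\label{lem:join}
  If $G$ has good order $n$ and dominates a list of $k$-critical graphs with
  margin $c$, then $\|G\|\geq f(n)+c$.
\end{lemma}

\begin{proof}
  If (B) holds, apply~\eqref{eq:F}, noting that no $k$-critical graph has order
  $k+1$ and that $F(k)=\binom k2$.

  Suppose that (A) holds, and let $G_1,\ldots,G_s$ be the list. By
  Theorem~\ref{thm:known}(1), every $G_i$ has non-negative surplus. So
  \eqref{eq:order} and~\eqref{eq:surplus} remain true if we delete a sublist
  over which the numbers $|G_i|-1$ sum to $0$ modulo $q$. Any $q$ integers
  include a non-empty collection with this property, so we may assume that
  $0\leq s\leq q-1$.

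  Put $r=n-1-\sum_i(|G_i|-1)$. By Theorem~\ref{thm:known}(2), there is a
  $k$-critical graph $H$ with $k+2\leq|H|\leq2k$, $|H|-1\equiv r\pmod q$ and
  $\sigma(H)=\gamma(r)$. Surplus is additive under the construction of Haj\'os.
  Applying it to $H,G_1,\ldots,G_s$ thus gives a $k$-critical graph of surplus
  at most $\sigma(G)-c$. Its order is congruent to $n$ modulo $q$, and
  by~\eqref{eq:order} equals
  \[
    |H|+\sum_i(|G_i|-1)\leq2k+(n-q)+(q-1)^2\leq n+q^2 .
  \]
  Further applications with $K_k$, whose surplus is $0$, raise the order to
  exactly $n+q^2$. Hence
  \[
    \sigma(G)-c\geq f(n+q^2)-L(n+q^2)=f(n)-L(n).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
  Graphs are hypergraphs, so only the lower bound needs proof. By
  Lemma~\ref{lem:join}, it is enough to show that every $k$-vertex-critical
  hypergraph $G$ dominates a list of $k$-critical graphs. We use induction on
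  $|G|$, and then on the sum of the cardinalities of the edges.

  If $G$ is a graph, it dominates a spanning $k$-critical subgraph. Otherwise,
  obtain $G'$ by replacing an edge of cardinality at least $3$ by one of its
  two-element subsets. Then $G'$ is not $q$-colourable, so $G'[R]$ is
  $k$-vertex-critical for some set $R$. If $R=V(G)$, then $G$ dominates $G'$,
  and we apply induction to $G'$. If not, we have $\|G'[R]\|\leq\|G[R]\|+1$,
  and we apply induction to the list given by Lemma~\ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
  Let the size of a digraph be its number of adjacent pairs. By
  Lemma~\ref{lem:join}, it is enough to show that every $k$-vertex-critical
  digraph $D$ dominates a list of $k$-critical graphs, with margin $1$ if $D$
  has a simple arc. We use induction on $|D|$, and then on the number of simple
  arcs. If there are none, $D$ dominates a spanning $k$-critical subgraph.

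  Suppose that some simple arc $e$ lies on no directed cycle of simple arcs.
  The vertex set of any directed cycle through $e$ then contains a digon, so
  deleting $e$ does not change the colourings of any induced subdigraph. Thus
  $D-e$ is $k$-vertex-critical, $D$ dominates it with margin $1$, and we are
  done by induction.

  Otherwise, $D$ has at least three simple arcs. Complete one of them to a
  digon, call the result $D'$, and choose $R$ so that $D'[R]$ is
  $k$-vertex-critical. Note that $\|D'[R]\|=\|D[R]\|$. If $R=V(D)$, we apply
  induction to $D'$, which still has a simple arc. If not, we use
  Lemma~\ref{lem:split} with $c=1$ and apply induction to the resulting list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
  Let $a(D)$ denote the number of arcs of $D$, and let $\|D\|=a(D)/2$. Suppose
  that some $k$-vertex-critical digraph $D$ satisfies $a(D)<2F(|D|)$. Choose
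  $D$ of minimum order, and subject to this with as few simple arcs as
  possible. Call a vertex \emph{mixed} if it is incident with a simple arc.

  Let $v$ be mixed. Reversing all arcs if necessary, we may assume that $v$ has
  no more simple out-arcs than simple in-arcs. Obtain $D_v$ from $D$ by
  deleting the simple in-arcs of $v$ and completing its simple out-arcs to
  digons. In a colouring of $D_v$, no out-neighbour of $v$ has the colour of
  $v$, so restoring the deleted arcs creates no monochromatic directed cycle.
  Hence $D_v$ is not $q$-colourable, and $D_v[R]$ is $k$-vertex-critical for
  some set $R$. Since $D_v-v=D-v$ is $q$-colourable, $v\in R$. Since
  $a(D_v)\leq a(D)$ and $D_v$ has fewer simple arcs than $D$, the set
  $S=V(D)\setminus R$ is non-empty.

  Let $j$ be the number of simple arcs of $D$ from $v$ to $R$, minus the number
  from $R$ to $v$. By the choice of $D$,
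  \begin{equation}\label{eq:R}
    a(D[R])=a(D_v[R])-j\geq2F(|R|)-j .
  \end{equation}
  If $j\leq2$, then Lemma~\ref{lem:split} and~\eqref{eq:F} give
  $a(D)\geq2F(|D|)$, a contradiction. So $j\geq3$, and $v$ has at least three
  simple arcs in each direction. As $v$ was an arbitrary mixed vertex, $D$ is
  reduced. This proves~(1).

  For~(2), the upper bound is given by Theorem~\ref{thm:known}(2). If the lower
  bound fails, then the digraph $D$ chosen above has order $2k$, by
  Theorem~\ref{thm:known}(4), and it has a mixed vertex, by
  Theorem~\ref{thm:known}(2). Every vertex $w$ of a $k$-vertex-critical digraph
  has in-degree and out-degree at least $q$, so
  $\varepsilon(w)=d^+(w)+d^-(w)-2q$ is non-negative. From $a(D)\leq2k^2-7$ we
  get
  \begin{equation}\label{eq:excess}
    \sum_{w\in V(D)}\varepsilon(w)\leq4q-10 .
  \end{equation}

  Let $v$, $R$, $S$ and $j$ be as above, and put $s=|S|$. We claim that
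  $|R|=k$. Suppose not, so that $s\leq q$. Because $v$ has at least as many
  simple in-arcs as simple out-arcs, it receives at least $j$ simple arcs from
  $S$; thus $3\leq j\leq s$. The number of arcs with an end in $S$ is
  $2qs-s(s-1)+\mu$, where
  \[
    \mu=s(s-1)-a(D[S])+\sum_{w\in S}\varepsilon(w)\geq0 .
  \]
  The definition of $F$ gives $2F(2k)-2F(2k-s)=2(q-1)+s(s-1)$. Together
  with~\eqref{eq:R}, this yields
  \begin{equation}\label{eq:slack}
    a(D)-2F(2k)\geq2(s-1)(q-s)+2-j+\mu .
  \end{equation}
  If $s<q$, the right-hand side is at least $2s-j>0$, a contradiction. So
  $s=q$. For $w\in S$, let $m(w)$ be the number of other vertices of $S$ not
  joined to $w$ by a digon. Then
  $\mu\geq\sum_{w\in S}\big(\varepsilon(w)+\tfrac12m(w)\big)$. A mixed vertex
  $w\in S$ is incident with at least six simple arcs and at least $q-1-m(w)$
  digons. It therefore has $\varepsilon(w)\geq\max\{0,4-2m(w)\}$, and
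  contributes at least $1$ to this sum. As $S$ contains at least $j$ mixed
  vertices, $\mu\geq j$, and~\eqref{eq:slack} again gives a contradiction. This
  proves the claim.

  Consequently $D_v[R]$ is a complete graph. Thus every mixed vertex $v$ comes
  with a set $A_v\not\ni v$ of $q$ vertices, pairwise joined by digons, such
  that $v$ sends an arc to every vertex of $A_v$ or receives an arc from every
  vertex of $A_v$. At least three of these arcs are simple.

  Let $u\in A_v$ be joined to $v$ by a simple arc, and put $x=|A_u\cap A_v|$.
  The vertices of $A_u$ joined to $u$ by simple arcs lie outside $A_v$, so
  $x\leq q-3$. The vertex $u$ lies in $q-1$ digons inside $A_v$. It has at
  least $q-x$ further arcs in one direction, and at least three in the other,
  so
  \[
    \varepsilon(u)\geq q-x+1\geq4 .
  \]
  Each $w\in A_u\cap A_v$ lies in at least $2q-x-1$ digons, so
  $\varepsilon(w)\geq2(q-x-1)$. If $x\geq2$, then $u$ and these vertices
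  contribute at least
  \[
    4+2x(q-x-1)\geq4+4(q-3)=4q-8
  \]
  to the sum in~\eqref{eq:excess}, which is impossible. Hence $x\leq1$ and
  $\varepsilon(u)\geq q$.

  This conclusion holds for every mixed vertex $v$ and every $u\in A_v$ joined
  to $v$ by a simple arc. Applying it first to $v$ and then to $u$, we find
  three vertices of $A_v$ and three vertices of $A_u\setminus A_v$ on which
  $\varepsilon$ is at least $q$. This contradicts~\eqref{eq:excess} and
  proves~(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV22}
P.~Aboulker and Q.~Vermande.
Various bounds on the minimum number of arcs in a $k$-dicritical digraph.
arXiv:2208.02112, 2022.

\bibitem{Gal63}
T.~Gallai.
Kritische Graphen II.
\emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 8:373--395, 1963.

\bibitem{Haj61}
G.~Haj\'os.
\"Uber eine Konstruktion nicht $n$-f\"arbbarer Graphen.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe},
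10:116--117, 1961.

\bibitem{HPR23}
F.~Havet, L.~Picasarri-Arrieta and C.~Rambaud.
On the minimum number of arcs in $4$-dicritical oriented graphs.
Preprint, 2023.

\bibitem{KS99}
A.~V. Kostochka and M.~Stiebitz.
Excess in colour-critical graphs.
In \emph{Graph Theory and Combinatorial Biology}, Bolyai Soc. Math. Stud.~7,
pages 87--99, 1999.

\bibitem{KS20}
A.~V. Kostochka and M.~Stiebitz.
The minimum number of edges in $4$-critical digraphs of given order.
\emph{Graphs Combin.}, 36:703--718, 2020.

\bibitem{KY14}
A.~Kostochka and M.~Yancey.
Ore's conjecture on color-critical graphs is almost true.
\emph{J. Combin. Theory Ser. B}, 109:73--101, 2014.

\bibitem{NL82}
V.~Neumann-Lara.
The dichromatic number of a digraph.
\emph{J. Combin. Theory Ser. B}, 33:265--270, 1982.

\bibitem{Ore67}
O.~Ore.
\emph{The Four-Color Problem}.
Academic Press, New York, 1967.

\bibitem{PS24}
L.~Picasarri-Arrieta and M.~Stiebitz.
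Minimum number of arcs in $k$-critical digraphs with order at most $2k-1$.
arXiv:2310.03584, 2023.

\bibitem{Ste19}
M.~Stehl\'ik.
Critical digraphs with few vertices.
arXiv:1910.02454, 2019.

\bibitem{Tof74}
B.~Toft.
Colour-critical graphs and hypergraphs.
\emph{J. Combin. Theory Ser. B}, 16:145--161, 1974.

\end{thebibliography}

\end{document}
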